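# Strong hypercontractivity for log-subharmonic functions from Jensen's and Hölder's inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graczyk, Kemp, Loeb and Żak proved that $\|f(r\,\cdot)\|_{L^{1/r^2}(\gamma)}\le\|f\|_{L^1(\gamma)}$ for every log-subharmonic function $f$ on $\mathbb R^n$, where $\gamma$ is the standard Gaussian measure. We give a short self-contained proof, which compares the mean of a Gaussian sample with its moving averages. It uses no prior hypercontractive, logarithmic Sobolev or isoperimetric inequality, and it takes no derivatives. The strong logarithmic Sobolev inequality follows in a few lines, in every dimension.

## 1. Introduction

### The theorem

An upper semicontinuous function $u:\mathbb R^n\to[-\infty,\infty)$, not identically $-\infty$, is *subharmonic* if

$$
u(x)\le\int_{O(n)}u(x+\alpha y)\,d\alpha\qquad\text{for all }x,y\in\mathbb R^n, \tag{1}
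$$

where $d\alpha$ is normalized Haar measure. A function $f:\mathbb R^n\to[0,\infty)$ is *log-subharmonic* if $\log f$ is subharmonic. Such a function may have zeros and may be discontinuous.

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^n$. Write $\|\cdot\|_p$ for the norm or quasinorm of $L^p(\gamma)$, and put $f_r(x)=f(rx)$. The main theorem of Graczyk, Kemp, Loeb and Żak is the following.

**Theorem** ([7, Theorem 3.2]). *Let $f$ be log-subharmonic on $\mathbb R^n$. For every $r\in[0,1]$, with the convention $1/0=\infty$,*

$$
\|f_r\|_{1/r^2}\le\|f\|_1. \tag{2}
$$

*Consequently $\|f_r\|_q\le\|f\|_p$ whenever $0<p\le q<\infty$ and $0\le r\le\sqrt{p/q}$.*

The range of $r$ and the constant $1$ are optimal, since $f(x)=e^{ax_1}$ has $\|f_r\|_q=e^{qr^2a^2/2}$.

### Previous proofs

The case $f=|F|$, with $F$ entire, is due to Janson [13]. Other proofs of that case were given by Carlen [2], Zhou [21], Janson [14] and Gross [11]. For log-subharmonic functions I know of three routes.

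1. **Through Nelson's theorem.** Following Janson, the proof in [7] bounds the dilation of $f^{1/p}$ by its Ornstein–Uhlenbeck evolution, applies Nelson's hypercontractivity theorem [18], and lets $p\to\infty$. One can instead apply the exponential form of hypercontractivity [1] to $\log f$. This reduction is short, but the work lies in the quoted theorem. Its standard short proofs use stochastic calculus [19], Gaussian or semigroup interpolation (see, for example, [3]), or a logarithmic Sobolev inequality followed by a differential inequality [10].

2. **Through Gross's logarithmic Sobolev inequality.** That inequality implies a "strong" version for log-subharmonic functions [8], which is then integrated along the dilation semigroup. This is done in greater generality by Graczyk, Kemp and Loeb [9] and by Eldredge [5]. It requires smooth approximation inside the log-subharmonic cone, and in some versions extra integrability.

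3. **Through isoperimetry.** Kalaj [15] treats moduli of real-analytic functions by the level-set method of Nicola and Tilli [20]. This uses the coarea formula and the Euclidean isoperimetric inequality, and it also covers more general convex functionals.

The paper [7] also contains an elementary argument that avoids Nelson's theorem (Proposition 3.9 there). It yields (2) only with an extra factor $e^{n/(2e)}$.

### What is new

The contribution of this note is a direct proof of the full theorem. It consists of the mean value inequality (1), Jensen's inequality and Hölder's inequality, with Fatou's lemma for irrational exponents. The function $f$ is never smoothed or truncated, and no semigroup, differential inequality, duality or central limit theorem is needed.

The idea is visible when $1/r^2=2$. Let $X,X'$ be independent standard Gaussian vectors and let $M=(X+X')/2$. Given $M$, each of $X,X'$ is an isotropic Gaussian vector centred at $M$. So, for $u=\log f$,

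$$
f(M)^2\le \exp\mathbb E\big[u(X)+u(X')\mid M\big]\le \mathbb E\big[f(X)f(X')\mid M\big].
$$

Taking expectations gives $\|f_{1/\sqrt2}\|_2^2\le\|f\|_1^2$. For the exponent $k/m$, we place $k$ samples on a circle and replace $X,X'$ by the $k$ averages of $m$ consecutive samples.

The ingredients are classical. Comparing a dilation with a Gaussian average is Janson's idea [13]. The use of Jensen's inequality resembles Hoeffding's treatment of $U$-statistics [12]. The lemma below is a case of Finner's inequality [6], with the iterated Hölder proof that goes back to Loomis and Whitney [17]. Its entropy counterpart, Shearer's inequality, is a familiar tool for sums of independent variables; see Courtade and Wang [4]. The closest relative of our argument is Kamath and Nair's entropy contraction for partial sums [16], discussed after the proof. I have not found the present proof of (2) in the literature.

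## 2. Proof of the theorem

**Lemma.** *Let $X_1,\dots,X_k$ be independent random vectors. Let $S_1,\dots,S_k$ be subsets of $\{1,\dots,k\}$ such that each index lies in exactly $m\ge1$ of them. If $F_j\ge0$ is an integrable function of $(X_i)_{i\in S_j}$ for each $j$, then*

$$
\mathbb E\prod_{j=1}^kF_j^{1/m}\le\prod_{j=1}^k(\mathbb EF_j)^{1/m}.
$$

*Proof.* Let $\mathbb E_i$ denote integration in $X_i$ alone. Only $m$ of the factors involve $X_i$. Hölder's inequality for those factors, with all exponents equal to $m$, gives

$$
\mathbb E_i\prod_jF_j^{1/m}\le\prod_j(\mathbb E_iF_j)^{1/m}.
$$

Each $\mathbb E_iF_j$ is again a function of the variables indexed by $S_j$. So we may apply this step for $i=1,\dots,k$ in turn. ∎

*Proof of the theorem.* We may assume $\|f\|_1<\infty$. Put $u=\log f$. Since $u^+\le f$, the expectations of $u$ below are well defined in $[-\infty,\infty)$, almost surely in the conditional case. Jensen's inequality for the exponential holds for them with $e^{-\infty}=0$.

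If $Z$ has a rotation-invariant law, integrating (1) in $y$ against that law gives

$$
u(x)\le\mathbb E\,u(x+Z)\qquad\text{whenever }\mathbb E f(x+Z)<\infty. \tag{3}
$$

In particular $f(0)\le\exp\int u\,d\gamma\le\|f\|_1$, which is the case $r=0$. Now let $r>0$ and $q=1/r^2\ge1$.

**Rational $q$.** Write $q=k/m$ with integers $k\ge m\ge1$. Take independent vectors $X_1,\dots,X_k$ with law $N(0,mI)$, read the indices modulo $k$, and set

$$
M=\frac{X_1+\dots+X_k}{k},\qquad Y_j=\frac{X_{j+1}+\dots+X_{j+m}}{m}\quad(j=1,\dots,k).
$$

These vectors are centred and jointly Gaussian, with

$$
\operatorname{Cov}(Y_j)=I,\qquad \operatorname{Cov}(M)=\operatorname{Cov}(Y_j,M)=\frac mk\,I=r^2I.
$$

Hence $Y_j-M$ is independent of $M$ and has the rotation-invariant law $N(0,(1-r^2)I)$. Since $\mathbb Ef(Y_j)=\|f\|_1<\infty$, inequality (3) applies at almost every value of $M$ and gives

$$
u(M)\le\mathbb E[u(Y_j)\mid M]\qquad\text{almost surely.}
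$$

Sum over $j$ and divide by $m$. Then apply the conditional Jensen inequality, and finally the lemma, noting that each $X_i$ occurs in exactly $m$ of the $Y_j$:

$$
\begin{aligned}
\|f_r\|_q^q=\mathbb E\,e^{\frac km u(M)}
&\le\mathbb E\exp\Big(\mathbb E\Big[\frac1m\sum_{j=1}^k u(Y_j)\,\Big|\,M\Big]\Big)\\
&\le\mathbb E\prod_{j=1}^k f(Y_j)^{1/m}\\
&\le\prod_{j=1}^k\big(\mathbb Ef(Y_j)\big)^{1/m}=\|f\|_1^q.
\end{aligned}\tag{4}
$$

**Real $q$.** After a change of variables, (2) reads

$$
\Big(\frac q{2\pi}\Big)^{n/2}\int_{\mathbb R^n}\big(f(x)e^{-|x|^2/2}\big)^q\,dx\le\|f\|_1^q. \tag{5}
$$

For each $x$ the integrand is continuous in $q$. Fatou's lemma therefore extends (5) from rational $q\ge1$ to all real $q\ge1$. This proves (2).

For the last assertion of the theorem, apply (2) to the log-subharmonic function $f^p$. For any $q\le p/r^2$ this gives $\|f_r\|_q\le\|f_r\|_{p/r^2}\le\|f\|_p$. ∎

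**Remark.** Subharmonicity enters (4) only in the first inequality. By symmetry, the other two inequalities say that

$$
\mathbb E\exp\Big(\frac km\,\mathbb E[u(Y_1)\mid M]\Big)\le\big(\mathbb E\,e^{u(Y_1)}\big)^{k/m},
$$

and they hold for any i.i.d. sample. Under the Gibbs variational principle, this bound is dual to the entropy contraction of Kamath and Nair [16]. For a Gaussian sample it is the exponential form of Ornstein–Uhlenbeck hypercontractivity at the time $t$ with $e^{2t}=k/m$. So the last two inequalities of (4) prove the estimate that the first route obtains from Nelson's theorem.

## 3. The strong logarithmic Sobolev inequality

This section is not needed for the theorem. It recovers the other principal Gaussian result of [7], Theorems 5.7 and 5.8. These are proved there for $n=1$, using strengthened de Moivre–Laplace theorems. In [8] the inequality is obtained in all dimensions from Gross's inequality. Here it follows from (5) by one more use of Jensen's inequality, with no differentiation under the integral sign.

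Write $\operatorname{Ent}(f)=\int f\log f\,d\gamma-\|f\|_1\log\|f\|_1$.

**Corollary.** *Let $f$ be log-subharmonic on $\mathbb R^n$ with $0<\|f\|_1<\infty$. Then*

$$
\operatorname{Ent}(f)\le\frac12\int(|x|^2-n)\,f\,d\gamma. \tag{6}
$$

*If moreover $f\in C^1$ and $x\cdot\nabla f\in L^1(\gamma)$, then $f\log f\in L^1(\gamma)$ and*

$$
\operatorname{Ent}(f)\le\frac12\int x\cdot\nabla f\,d\gamma. \tag{7}
$$

*Proof.* By homogeneity assume $\|f\|_1=1$, so that $d\nu=f\,d\gamma$ is a probability measure. Put $h=fe^{-|x|^2/2}$. For $q>1$, inequality (5) says that $\int h^{q-1}\,d\nu\le q^{-n/2}$. In particular $(\log h)^+$ is $\nu$-integrable, and Jensen's inequality gives

$$
\int\Big(\log f-\frac{|x|^2}2\Big)\,d\nu\le\frac1{q-1}\log\int h^{q-1}\,d\nu\le-\frac n2\cdot\frac{\log q}{q-1}.
$$

The right side tends to $-n/2$ as $q\downarrow1$. This proves (6) when $\int|x|^2\,d\nu<\infty$, and otherwise (6) is trivial.

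Now let $f\in C^1$, and let $\varphi$ be the density of $\gamma$. The vector field $x f\varphi$ has divergence $\big(x\cdot\nabla f-(|x|^2-n)f\big)\varphi$. Its outward flux through each sphere $|x|=R$ is nonnegative. By the divergence theorem,

$$
\int_{|x|\le R}(|x|^2-n)f\,d\gamma\le\int_{|x|\le R}x\cdot\nabla f\,d\gamma .
$$

Let $R\to\infty$, using monotone convergence for $|x|^2f$ and dominated convergence for the other terms. Together with (6), this gives (7). Since $f\log f\ge-1/e$, it also gives $f\log f\in L^1(\gamma)$. ∎

For $n=1$, inequality (7) is Theorem 5.8 of [7], where the integrability of $f\log f$ is a hypothesis. If $g\in C^1$ is log-subharmonic and both $g$ and $x\cdot\nabla g$ lie in $L^2(\gamma)$, then (7) applies to $f=g^2$ and gives

$$
\operatorname{Ent}(g^2)\le\int g\,(x\cdot\nabla g)\,d\gamma.
$$

For $n=1$ this is Theorem 5.7 of [7]. The separate results of [7] on non-Gaussian measures are not treated here.
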